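\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\title{Linear sections of $G(3,6)$ and rank three bundles on curves of genus ten}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Brill--Noether loci, Fano varieties, canonical curves, K3 surfaces}
\subjclass[2020]{Primary: 14H60; Secondary: 14J45, 14H51, 14J28}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rk}{\operatorname{rk}}

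\begin{document}
\begin{abstract}
We find all the ways in which a normal linear section $Y$ of the variety $G_2$, of positive dimension, is a linear section of $G(3,6)$. They correspond to the smooth hyperplane sections of $G_2$ through $Y$. For every smooth curve section we show that the semistable rank $3$ bundles with canonical determinant and six sections form a sextic double solid. Conversely, a Brill--Noether general curve of genus $10$ that carries one such bundle is a linear section of $G_2$.
\end{abstract}
\maketitle

\section{Introduction}
The adjoint variety $G_2\subset\PP^{13}$ of the complex simple group $\mathbb G_2$ is a fivefold of degree $18$. By the work of Mukai \cite{Mu1,Mu2}, its linear sections include the prime Fano threefolds and the general K3 surface of genus $10$. Kuznetsov \cite[Sec.~6.4, App.~B]{Ku1} constructed pairs of rank $3$ sheaves on its hyperplane sections. Kapustka and Ranestad \cite[Thm.~1.1]{KR} proved that each smooth hyperplane section is a linear section of the Grassmannian $G(3,6)$ in exactly one way. We extend their theorem to sections of every positive dimension, with normal singularities allowed, and we prove a converse.

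A linear section $Y$ of $G_2$ will always be a scheme-theoretic intersection with a linear space, of the expected dimension. We write $\Pi_Y$ for the projective space of hyperplanes containing $Y$, and $\hat G_2$ for the sextic hypersurface dual to $G_2$. An \emph{embedding of $Y$ as a linear section of $G(3,6)$} is a linear embedding of the span $\langle Y\rangle$ in $\PP^{19}$ such that $Y=\langle Y\rangle\cap G(3,6)$. This last intersection is never of the expected dimension.

\begin{thm}\label{embedding}
Let $Y$ be a normal linear section of $G_2$ with $1\le\dim Y\le4$. Restriction to $Y$ of the Kapustka--Ranestad embeddings gives a bijection between
\begin{itemize}
\item the smooth hyperplane sections of $G_2$ that contain $Y$, that is, the points of $\Pi_Y\setminus\hat G_2$, and
\item the embeddings of $Y$ as a linear section of $G(3,6)$, up to automorphisms of $G(3,6)$.
\end{itemize}
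In particular, a hyperplane section of $G_2$ is a linear section of $G(3,6)$ if and only if it is smooth.
\end{thm}

The theorem of \cite{KR} is the case of a smooth fourfold. We use its existence part, and obtain its uniqueness part anew. Everything depends on the case of a curve, where we classify the relevant bundles. For a smooth curve $C$ of genus $10$, let $M_C$ be the locus of classes of bundles with $h^0\ge6$ in the moduli space of semistable rank $3$ bundles with determinant $K=K_C$. We give it the reduced structure. Its expected dimension is $72-6\cdot15=-18$.

\begin{thm}\label{MC}
Let $C$ be any smooth curve section of $G_2$. Then $M_C$ is isomorphic to the double cover of $\Pi_C\simeq\PP^3$ branched along the sextic $\Pi_C\cap\hat G_2$. It is a normal threefold, and its smooth points are exactly the stable bundles. At these points the determinantal scheme structure of the Brill--Noether locus is reduced.
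\end{thm}

A curve of genus $10$ is \emph{Brill--Noether general} if $h^0\cdot h^1\le10$ for all its line bundles, or equivalently if it has no $g^1_5$ and no $g^2_8$.

\begin{thm}\label{converse}
Every smooth curve section of $G_2$ is Brill--Noether general. For a Brill--Noether general curve $C$ of genus $10$ the following are equivalent.
\begin{enumerate}
\item $C$ is a linear section of $G_2$.
\item The canonical model of $C$ embeds as a linear section of $G(3,6)$.
\item $M_C$ is not empty.
\item The image of $C$ under some $g^4_{12}$ lies on a quadric.
\item $C$ lies on a smooth K3 surface.
\item The Wahl map $\wedge^2H^0(K)\to H^0(K^3)$ is not surjective.
\end{enumerate}
\end{thm}

The analogue of Theorem \ref{MC} for a general K3 section is \cite[Thm.~1.2]{KR}. For threefolds see \cite[Thm.~1.3]{KR} and \cite{Ku2}. On a general curve section, stable bundles coming from smooth hyperplane sections appear in \cite{KR}, and bundles coming from nodal ones appear in \cite[Sec.~6]{Ka}. Our main task is to show that there are no others, and to do so on every smooth curve section. The double cover of the dual $\PP^{13}$ is Kuznetsov's homological projective dual of $G_2$. His theorem \cite[Thm.~1.2]{Ku1} asks that $\Pi_Y$ avoid the singular locus of $\hat G_2$, which never happens for a curve. The model for Theorem \ref{MC} is Mukai's description of Fano threefolds as Brill--Noether loci in rank $2$ \cite{Mu4}.

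Conditions (1), (4), (5) and (6) of Theorem \ref{converse} are known to lead to the same divisor in the moduli space of curves, by work of Mukai, Voisin, Cukierman--Ulmer and Farkas--Popa \cite{Mu1,Vo,CU,FP}. We add the rank $3$ conditions (2) and (3), and we prove the equivalence for each individual curve. In particular no limits of K3 surfaces are needed in (5); compare \cite{ABS} for genus at least $12$.

We borrow Mukai's use of the pencil trick \cite{Mu3}, Voisin's rank $2$ extensions \cite{Vo}, and the count of sections of a determinant from \cite{PR}. The resolutions in Section \ref{extension} are of the kind introduced in \cite{Ku1}; here they are recovered from the curve alone. On K3 surfaces, the three-dimensional space of maps from the rank $3$ bundle to the rank $2$ bundle is also used by Meng \cite{Me}.

Sections \ref{sections} and \ref{bundles} collect facts about $G_2$ and about bundles of slope $6$. Section \ref{extension} extends each stable bundle to a hyperplane section. The three theorems are proved in Sections \ref{embeddings}, \ref{moduli} and \ref{curves}.

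\section{Hyperplane sections and curve sections of $G_2$}\label{sections}
Let $\OO=\CC\oplus V$ be the complex octonions, let $q$ be the bilinear form of the norm, and put $\omega(x,y,z)=q(xy,z)$ on $V$. Then $G_2\subset G(2,V)$ consists of the planes $U$ with $\omega(U,U,V)=0$. These planes are isotropic, and those through a given isotropic vector $u\ne0$ form a line. The space of linear forms on $G_2$ is $\fg=\wedge^2V^*/\iota_V\omega$, which we identify with the Lie algebra of $\mathbb G_2$. For $u$ as above, $\fg u=\ker q(u,\cdot)$. We write $F_\xi$ for the hyperplane section defined by $\xi\in\fg$. It is integral, since $\operatorname{Pic}G_2$ is generated by $\cO(1)$. The sign $\perp$ denotes annihilators in dual spaces.

Let $\cU$ be the tautological subbundle, so that $\cU^*=\cU(1)$. Bott's theorem gives $H^0(\cU^*)=V^*$ and $H^0(S^2\cU^*)=S^2V^*/\CC q$, and
\begin{equation}\label{bott}
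H^\bullet(G_2,S^j\cU^*(-k))=0\qquad\text{for } 0\le j\le2,\quad 1\le k\le j+2 .
\end{equation}

We identify $o\in\OO$ with the form $(x,y)\mapsto q(ox,y)$ on $V$. Then $\OO$ becomes the space $\CC q\oplus\iota_V\omega$, which is stable under transposition. So the next lemma holds for right kernels too.

\begin{lemm}\label{oct}
Let $J\subset V$ have dimension $k\ge2$, and let $\OO_J$ be the space of forms in $\OO$ whose left kernel contains $J$. Assume $\OO_J\ne0$. Then $J$ is isotropic, $k\le3$ and $\dim\OO_J=2^{3-k}$. If $k=2$ and all forms in $\OO_J$ are skew, then $[J]\in G_2$.
\end{lemm}
\begin{proof}
Let $0\neq o\in\OO_J$, so that $oJ\subset\CC$. Then $o$ kills a nonzero vector, and so has norm $0$. The scalars in $oJ$ then have norm $0$, so $oJ=0$. It follows that $J$ is isotropic.

Right multiplication makes $\OO$ a module over the Clifford algebra of $J\oplus J'$, where $J'\subset V$ is an isotropic subspace dual to $J$. It is thus a sum of $2^{3-k}$ copies of the spin module $\wedge^\bullet J$. This gives the dimension. For $J=\langle x,y\rangle$ it also shows that $\OO_J=(\OO x)y$. As $q((ox)y,1)=q(o,yx)$, this space lies in $V$ only if $yx=0$.
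\end{proof}

\begin{lemm}\label{tangent}
Let $F_\xi$ be singular at $[U]$. Let $\theta\in\CC q\oplus\wedge^2V^*$ be a form whose skew part maps to a multiple of $\xi$. If $0\ne u\in U$ and $\theta(V,u)=0$, then $\theta(U,\ker q(u,\cdot))=0$.
\end{lemm}
\begin{proof}
The restriction of $\theta$ to $\cU\otimes\cU$ vanishes to second order at $[U]$. Hence $\theta(gu',u)+\theta(u',gu)=0$ for all $g\in\fg$ and $u'\in U$.
\end{proof}

By Lemma \ref{oct}, nonzero forms in $\iota_V\omega$ have rank at least $4$. So the projection $G(2,V^*)\to\PP(\fg)$ is a finite morphism. Let $Z$ be its image, of dimension $10$.

\begin{lemm}\label{Z}
\begin{enumerate}
\item Let $\xi$ be the class of $s_1\wedge s_2\neq0$ and let $W=\langle s_1,s_2\rangle^\perp$. Then $F_\xi$ has infinitely many singular points. At each singular point $[U]$, either $U\subset W$, or $U\cap W$ is spanned by a vector in the kernel of $q|_W$.
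\item $Z$ is the singular locus of $\hat G_2$. For $\xi\in\hat G_2\setminus Z$ the section $F_\xi$ has a single singular point $x$. It is a node, and $x^\perp$ is the tangent hyperplane to $\hat G_2$ at $\xi$.
\item Every hyperplane section of $G_2$ is normal.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) The section $F_\xi$ is singular along $G_2\cap G(2,W)$, which is a conic or a cubic surface scroll by \cite[Sec.~3]{KR}. Any $[U]\in F_\xi$ has a nonzero vector $u$ in $W$. If $[U]$ is singular and $U\not\subset W$, then Lemma \ref{tangent} gives $q(u,\cdot)\in\langle s_1,s_2\rangle$.

(2) At a smooth point of $\hat G_2$ the claims on $F_\xi$ follow from biduality \cite{Te}. Hence $Z\subset\operatorname{Sing}\hat G_2$ by (1). The equation $\Delta$ of $\hat G_2$ restricts on a Cartan subalgebra to the product of the long roots. Together with the Killing form $\kappa$ it generates the invariants of $\fg$ \cite[Sec.~2]{KR}. By Kostant \cite{Ko}, $d\Delta\ne0$ at every regular element.

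The nonregular points of $\hat G_2$ fall into two irreducible sets. One is the $10$-dimensional orbit of semisimple elements killed by a long root, on which $\kappa\ne0$. The other is the $9$-dimensional closure of the subregular nilpotent orbit. The invariant variety $Z$ lies in their union, so it contains the first. It also contains the second, because $\dim Z\cap\{\kappa=0\}\ge9$.

(3) In (1) the kernel of $q|_W$ has dimension at most $2$. So the singular locus of any $F_\xi$ has dimension at most $2$.
\end{proof}

Now let $C$ be a smooth curve of genus $10$. We call a rank $2$ bundle $\cM$ on $C$ a \emph{Mukai bundle} if $\det\cM=K$, $h^0(\cM)=7$, and two independent sections with $s_1\wedge s_2=0$ in $H^0(K)$ never have a common zero. For $A\in W^1_6(C)$ we always put $L=K\otimes A^{-1}$, and write $\phi_L$ for the map given by $|L|$.

\begin{lemm}\label{mukai}
Let $\cM$ be a Mukai bundle. Then $C$ has no $g^1_5$. The invertible subsheaves of $\cM$ with $h^0\ge2$ are exactly the $A\in W^1_6(C)$. For each of them $\dim\Hom(A,\cM)=1$, and there is an exact sequence
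\begin{equation}\label{AML}
0\to A\to\cM\to L\to0
\end{equation}
which is exact on global sections, with $h^0(A)=2$ and $h^0(L)=5$.
\end{lemm}
\begin{proof}
By definition, an invertible subsheaf $A$ with $h^0(A)\ge2$ is a subbundle and has $h^0(A)=2$. Then $h^1(A)=h^0(\cM/A)\ge5$, so $\deg A\le6$. Two maps $A\to\cM$ are dependent at some point, since $\deg K\otimes A^{-2}>0$. As every nonzero map is a subbundle, $\dim\Hom(A,\cM)\le1$.

Conversely, let $A$ carry a base point free pencil of degree $d$. The pencil trick and Riemann--Roch give
$$14\le h^0(\cM\otimes A^{-1})+h^0(\cM\otimes A)=2h^0(\cM\otimes A^{-1})+2d .$$
So $\dim\Hom(A,\cM)\ge7-d$, and the lemma follows.
\end{proof}

Suppose that $C$ is a smooth curve section of $G_2$. Write $\Pi_C=\PP(\Pi)$ with $\Pi\subset\fg$, let $\Lambda\subset\wedge^2V^*$ be the preimage of $\Pi$, and put $\cM=\cU^*|_C$. The Koszul complex and \eqref{bott} give
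\begin{equation}\label{koszul}
H^0(K)=\wedge^2V^*/\Lambda,\qquad H^0(\cM)=V^*,\qquad H^0(S^2\cM)=S^2V^*/\CC q .
\end{equation}
Every $F_\xi$ with $\xi\in\Pi_C$ is smooth along $C$. By Bertini's theorem, a general linear section of any dimension through $C$ is smooth.

\begin{lemm}\label{BN}
On a smooth curve section $C$, the bundle $\cM$ is a Mukai bundle, and $C$ is Brill--Noether general. For each $A\in W^1_6(C)$ the curve $\phi_L(C)$ lies on exactly one quadric, namely $q|_W$, where $W=H^0(A)^\perp=H^0(L)^*$.
\end{lemm}
\begin{proof}
If $0\neq s_1\wedge s_2\in\Lambda$, the corresponding hyperplane section contains $C$ and is singular at the common zeros of $s_1,s_2$. So none of these lies on $C$, and $\cM$ is a Mukai bundle. The dual of \eqref{AML} shows that $\phi_L([U])=\PP(U\cap W)$. Hence $\phi_L(C)$ lies on the nonzero quadric $q|_W$.

The kernel of $S^2\cM\to L^2$ is $\cM\otimes A$, and $h^1(\cM\otimes A)=\dim\Hom(A,\cM)=1$. By \eqref{koszul}, the map $S^2H^0(L)\to H^0(L^2)$ of $15$-dimensional spaces therefore has corank at most $1$.

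It remains to exclude a $g^2_8$. No smooth plane octic has genus $10$. So a $g^2_8$ has the form $A(D)$, with $A\in W^1_6(C)$ and $D$ effective of degree $2$. Then $h^0(L(-D))\ge4$, so $\phi_L$ contracts the scheme $D$ to a point $[w]$. Thus $D$ lies in the linear space $\{U\ni w\}\subset G(2,V)$. The line spanned by $D$ is then contained in $G(2,V)\cap\langle C\rangle=C$, which is absurd.
\end{proof}

For $A\in W^1_6(C)$ we let $\xi_A\in Z\cap\Pi_C$ be the class of $\wedge^2H^0(A)$.

\section{Bundles of slope six}\label{bundles}
In this section $C$ is any Brill--Noether general curve of genus $10$. A line bundle with at least $2,3,4,5$ or $10$ sections then has degree at least $6,9,11,12$ or $18$, respectively.

Let $E$ be a bundle of rank $r\le3$, and let $B\subset H^0(E)$ have dimension $2r$. We call $B$ \emph{balanced} if each subspace $B_1\subset B$ generates a subsheaf of rank at least $\frac12\dim B_1$. We call it \emph{strictly balanced} if the inequality is strict for $0\ne B_1\ne B$.

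\begin{lemm}\label{degree}
If $B$ is balanced, then $\deg E\ge6r$.
\end{lemm}
\begin{proof}
The case $r=1$ is clear. If $B$ is not strictly balanced, some subbundle of rank $k$, with $0<k<r$, contains exactly $2k$ independent sections from $B$. Induction then applies to it and to the quotient. So let $B$ be strictly balanced.

If no nonzero decomposable tensor lies in the kernel of $\wedge^rB\to H^0(\det E)$, then $h^0(\det E)\ge\dim G(r,2r)+1$. This number is $5$ for $r=2$ and $10$ for $r=3$, and we are done. Otherwise $r=3$, and some rank $2$ subbundle $N$ contains exactly three independent sections from $B$. No pencil of them lies in a line bundle, so $h^0(\det N)\ge3$. Also $h^0(E/N)\ge3$. Hence $\deg E\ge9+9$.
\end{proof}

\begin{lemm}\label{bound}
Let $E$ have rank $r\le3$, and let all its subsheaves have slope at most $6$. Then $h^0(E)\le2r$. If equality holds, then $\deg E=6r$ and $E$ is globally generated.
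\end{lemm}
\begin{proof}
By induction on $r$, any $2r$ independent sections of a rank $r$ subsheaf span a balanced space. By Lemma \ref{degree}, such a subsheaf has degree $6r$ and equals $E$. Apply this to $E$ and to its subsheaves of colength one.
\end{proof}

We call $E$ \emph{extremal} if it is semistable of rank $r\le3$ and degree $6r$, with $h^0(E)=2r$. By Lemma \ref{bound}, the Jordan--H\"older factors of an extremal bundle are extremal. So the points of $M_C$ are the polystable extremal bundles of rank $3$ with determinant $K$.

Whenever a space $B$ of dimension $2r$ generates $E$, we define $E'$ by
\begin{equation}\label{dual}
0\to E'^*\to B\otimes\cO_C\to E\to0 .
\end{equation}
Then $B^*$ generates $E'$, and $\det E'=\det E$. If $B_1\subset B$ has dimension $w$ and generates a subsheaf of rank $k$, we say that it has \emph{type} $(w,k)$. In that case $B_1^\perp$ has type $(2r-w,\,r-w+k)$ for $E'$. The number $2k-w$ is the same for both.

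\begin{lemm}\label{stability}
Let $E$ have rank $r\le3$ and degree $6r$, and be generated by $B\subset H^0(E)$ of dimension $2r$. Then $E$ is semistable (resp.\ stable) if and only if $B$ is balanced (resp.\ strictly balanced). If $E$ is extremal, then so is $E'$, with $H^0(E')=B^*$, and $E'$ is stable when $E$ is.
\end{lemm}
\begin{proof}
The ``only if'' part follows from Lemma \ref{bound}. Conversely, if $E$ is not stable, it has a semistable quotient of rank $k$, with $0<k<r$, and of slope at most $6$. If $E$ is not semistable, we can make the slope less than $6$. By Lemma \ref{bound} the kernel contains at least $2(r-k)$ independent sections from $B$, and more than that in the second case. The claims on $E'$ follow from the computation of types.
\end{proof}

\begin{lemm}\label{ranktwo}
Let $A\in W^1_6(C)$, and let $S$ be a polystable extremal bundle of rank $2$ with determinant $L$. Then $\phi_L(C)$ lies on a quadric $Q\subset\PP^4$ from which $S$ can be recovered.
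\end{lemm}
\begin{proof}
If $S$ is stable, the kernel of $\wedge^2H^0(S)\to H^0(L)$ has no nonzero decomposable element. So it is spanned by one nondegenerate form, and the map is onto. Then $\phi_L(C)$ lies on a smooth hyperplane section $Q$ of $G(2,4)$, and $S^*$ is the pullback of the spinor bundle of $Q$.

If $S=A_1\oplus A_2$, the product $H^0(A_1)\otimes H^0(A_2)\to H^0(L)$ gives a $2\times2$ matrix of linear forms. Its determinant is a quadric $Q$ of rank $4$, or of rank $3$ when $A_1\simeq A_2$. The rulings of $Q$ cut out the pencils $|A_i|$ as their moving parts.
\end{proof}

\section{Extension to a hyperplane section}\label{extension}
In Sections \ref{extension}--\ref{moduli}, $C$ is a smooth curve section of $G_2$ and $\cM=\cU^*|_C$. Let $E$ be an extremal bundle of rank $r$, with $\det E=K$ if $r=3$. Put
$$B=H^0(E),\qquad P=\Hom(E,\cM),\qquad P'=\Hom(E',\cM).$$
Elements $f\in P$ and $a\in P'$ induce maps $f\colon B\to V^*$ and $a\colon B^*\to V^*$. We write $f^t\colon V\to B^*$ and $a^t\colon V\to B$ for their transposes. For $r=3$ we set
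$$s_f=\wedge^2f\in\Hom(\wedge^2E,K)=B,$$
and define $s_a\in B^*$ in the same way. Where $f$ has rank $2$, the section $s_f$ spans its kernel. At all other points $s_f$ vanishes.

\begin{lemm}\label{homs}
We have $\dim P=\dim P'=r$. If $E$ is stable and $f\ne0$, then $f\colon B\to V^*$ has rank $2,4,5$ for $r=1,2,3$ respectively. If $E$ is stable of rank $3$, then moreover:
\begin{enumerate}
\item for $f\neq0$, the section $s_f$ spans the kernel of $f\colon B\to V^*$, and $[s_f]$ determines $[f]$;
\item the sections $s_f$ span a subspace of dimension at least $5$;
\item the evaluation map $E\to P^*\otimes\cM$ is a subbundle;
\item $\Hom(\cM,E)=0$.
\end{enumerate}
\end{lemm}
\begin{proof}
We first show $\dim P\le r$ for stable $E$. For $r=1$ this is Lemma \ref{mukai}. For $r\ge2$, each $f\ne0$ has generic rank $2$. Otherwise its image would be a globally generated line bundle of degree more than $6$ inside $\cM$, against Lemma \ref{mukai}. For $r=2$ it follows that $f$ is injective. Moreover $f\mapsto\det f$ is a quadratic map without nontrivial zeros, with values in the sections of a line bundle of degree $6$. Hence $\dim P\le2$.

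Let $r=3$. The kernel of $f$ is a line bundle of degree less than $6$, so its sections are the multiples of $s_f\ne0$. Suppose that $f_1,f_2$ are independent and that $s_{f_1},s_{f_2}$ are multiples of one section $s$. Every $f$ in their span kills $s$, so $s_f=c(f)s$ for a binary quadratic form $c$. But $c$ has a nontrivial zero. This contradiction proves (1).

Thus the kernel of the linear map $S^2P\to B$, $f^2\mapsto s_f$, contains no tensor of rank $1$ or $2$. With $n=\dim P$, these tensors form a projective variety of dimension $2n-2$. So the image has dimension at least $2n-1$. This gives $n\le3$, and it gives (2) once we know that $n=3$.

Passing to Jordan--H\"older factors, we get $\dim P\le r$ and $\dim P'\le r$ for every $E$. Now tensor \eqref{dual} with $\cM$. As $\chi(E\otimes\cM)=12r$ and $H^1(E\otimes\cM)=P^*$, we find
\begin{equation}\label{RR}
14r\le h^0(E'^*\otimes\cM)+h^0(E\otimes\cM)=\dim P'+12r+\dim P .
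\end{equation}
So both dimensions equal $r$.

If a nonzero $e\in E_p$ were killed by all $f$, then all $s_f(p)$ would be multiples of $e$. This contradicts (2), since $B\to E_p$ is onto. So (3) holds. Finally, a map $\cM\to E$ is not injective, since $h^0(\cM)>h^0(E)$. If it had rank one, its kernel and its image would have at most two sections each, whereas $h^0(\cM)=7$.
\end{proof}

For $f\in P$ and $a\in P'$ consider the bilinear form
$$\Theta(f,a)(y,y')=\langle f^ty,a^ty'\rangle\qquad(y,y'\in V).$$
At a point $p=[U]$ of $C$, the spaces $f^tU\subset E_p^*$ and $a^tU\subset E_p'^*$ annihilate each other. So $\Theta(f,a)$ vanishes on $U\times U$. By \eqref{koszul} it lies in $\CC q\oplus\Lambda$. Let $\alpha(f,a)q$ be its symmetric part, and let $\Xi(f,a)\in\Pi$ be the class of its skew part. We obtain pairings
$$\alpha\colon P\otimes P'\to\CC,\qquad\Xi\colon P\otimes P'\to\Pi .$$
For a direct sum they are the orthogonal sums of the pairings of the summands. Replacing $E$ by $E'$ changes them into $\alpha^t$ and $-\Xi^t$. If $E=A$ is a line bundle, then $E'\simeq A$ and $\Theta$ takes values in $\wedge^2H^0(A)$. So in that case $\alpha=0$ and $\Xi$ is a multiple of $\xi_A$.

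\begin{lemm}\label{nondeg}
If $E$ is stable, then the left and right kernels of $\Xi$ are zero.
\end{lemm}
\begin{proof}
By the ranks in Lemma \ref{homs}, $\Theta(f,a)\ne0$ whenever $f$ and $a$ are nonzero. Suppose that $f\ne0$ and $\Xi(f,\cdot)=0$. Then $\Theta(f,P')$ is an $r$-dimensional subspace of $\OO_J$, where $J=\ker f^t$. For $r=1,2,3$ we have $\dim J=5,3,2$, so $\dim\OO_J\le0,1,2$ by Lemma \ref{oct}. This is a contradiction. The other kernel is treated by symmetry.
\end{proof}

For the rest of the section $E$ is stable of rank $3$. The formulas $\varphi(a\otimes u)=a^tu$ and $\psi(b)(f\otimes u)=\langle f^tu,b\rangle$ define maps of rank $6$ bundles on the whole of $G_2$:
$$P'\otimes\cU\xrightarrow{\ \varphi\ }B\otimes\cO\xrightarrow{\ \psi\ }P^*\otimes\cU^* .$$
Their composite is given by $\Xi$. By Lemma \ref{homs}(3) for $E'$ and for $E$, the restriction $\varphi|_C$ has image $E'^*$, and $\psi|_C$ has as image the subbundle $E$.

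\begin{prop}\label{factor}
We have $\Xi=\xi\otimes m$, with $0\ne\xi\in\Pi$ and $m\colon P'\to P^*$ an isomorphism. The cokernel $\cE$ of $\varphi$ is a maximal Cohen--Macaulay sheaf of rank $3$ on $F_\xi$, and $\cE|_C=E$.
\end{prop}
\begin{proof}
Write $\Xi=\sum\xi_i\otimes m_i$, where $\xi_1,\dots,\xi_4$ is a basis of $\Pi$ and $m_i\colon P'\to P^*$. Twisting $\varphi|_C$ by $K$ gives an exact sequence
$$0\to N\to P'\otimes\cM\to E'^*\otimes K\to0,$$
in which $N$ has rank $3$ and degree $18$.

We claim that each $m_i$ carries $N$ into $E\subset P^*\otimes\cM$. Trivialize $\cO(1)$ near a point of $C$, and extend a local section of $N$ to a local section $n$ of $P'\otimes\cU$. Then $\varphi(n)$ vanishes on $C$, so $\varphi(n)=\sum\xi_ib_i$ for local sections $b_i$ of $B\otimes\cO$. Hence $\sum\xi_im_i(n)=\sum\xi_i\psi(b_i)$. The $\xi_i$ are a basis of the conormal bundle of $C$, so $m_i(n)=\psi(b_i)$ on $C$. This proves the claim.

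By Lemma \ref{nondeg}, the $m_i$ together embed $N$ in $E^{\oplus4}$. Since $N$ has the same rank and degree as the stable bundle $E$, we get $N\simeq E$. So $\dim\Hom(N,E)=1$. No nonzero linear map $P'\to P^*$ kills $N$. Otherwise $\cM$, of slope $9$, would be a quotient of the stable bundle $E'^*\otimes K$ of slope $12$. Therefore
\begin{equation}\label{line}
\text{the linear maps $P'\to P^*$ that carry $N$ into $E$ are all proportional.}
\end{equation}
Thus $\Xi=\xi\otimes m$. By Lemma \ref{nondeg}, $\xi\neq0$ and $m$ is invertible.

Identify $P'$ with $P^*$ by $m$. Then $\psi\varphi=\xi$, and hence also $\varphi(1)\psi=\xi$. So $(\varphi,\psi)$ is a matrix factorization of $\xi$, and $\cE$ is a maximal Cohen--Macaulay sheaf on $F_\xi$ \cite{Ei}. The section $\det\varphi$ of $\cO(3)$ divides $\xi^6$, so it is a multiple of $\xi^3$. Hence $\cE$ has rank $3$.
\end{proof}

We write $F_E=F_\xi$, and note that $F_{E'}=F_E$. The sheaf $\cE$ is locally free on the smooth locus of $F_E$.

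\begin{prop}\label{singular}
The fourfold $F_E$ is singular if and only if $\det\alpha=0$. In that case it has only one singular point $x=[U]$, so $\xi\notin Z$. Both $\varphi_x$ and $\psi_x$ have rank at most $2$, and $U=\ker f^t=\ker a^t$ for some $f\in P$ and $a\in P'$.
\end{prop}
\begin{proof}
Suppose that $a\ne0$ and $\alpha(\cdot,a)=0$, and put $J=\ker a^t$. The forms $\Theta(f,a)$ are skew and have $J$ in their kernel. Those with $\Xi(f,a)=0$ fill a $2$-dimensional subspace of $\OO_J$. By Lemma \ref{oct}, $[J]\in G_2$. Any other $\Theta(f,a)$ is an equation of $F_E$ that lies in $\wedge^2J^\perp$. So $F_E$ is singular at $[J]$.

Such an $a$ is unique up to a scalar. Indeed, the image of $a^t$ is $s_a^\perp$ and the kernel of $f$ is $\CC s_f$. So for $f\neq0$ the form $\Theta(f,a)$ has rank $5$ unless $\langle s_a,s_f\rangle=0$. Since it is skew, $s_a$ annihilates every $s_f$. By Lemma \ref{homs}(2) this determines $[s_a]$, and hence $[a]$.

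Conversely, let $x=[U]$ be a singular point. The kernel of $\varphi_x$ has dimension at least $3$, so it meets the Segre threefold in $\PP(P'\otimes U)$. Thus $a^tu=0$ for some nonzero $a\in P'$ and $u\in U$. Lemma \ref{tangent}, applied to all the forms $\Theta(f,a)$, shows that $\psi_x$ kills $a^t(\ker q(u,\cdot))$. This space has dimension at least $4$, so $\rk\psi_x\le2$. By symmetry, the image $I$ of $\varphi_x$ has dimension at most $2$.

If $a^t|_U$ were injective for general $a\in P'$, its image would be $I$. Then all $s_a$ would lie in the $4$-dimensional space $I^\perp$, against Lemma \ref{homs}(2). So the maps $a^t|_U$ form a linear space of maps of rank at most one in $\Hom(U,I)$. Such a space has dimension at most $2$. Hence $U=\ker a^t$ for some $a\ne0$. By symmetry, $U=\ker f^t$ for some $f$.

For this $a$, apply Lemma \ref{tangent} to two independent vectors of $U$. We find that $U$ lies in both kernels of every form in $\Theta(P,a)$, hence in the kernel of its symmetric part. So $\alpha(\cdot,a)=0$. The uniqueness of $[a]$ now gives that of $x$.
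\end{proof}

\begin{prop}\label{count}
Let $F$ be a hyperplane section through $C$. If $F$ is smooth, at most two stable bundles $E\in M_C$ have $F_E=F$. If $F$ is singular, there is at most one, and it satisfies $E\simeq E'$.
\end{prop}
\begin{proof}
Let $F=F_E$ be singular at $x=[U]$. On $F^\circ=F\setminus\{x\}$, let $\mathcal R$ be the kernel of $U^\perp\otimes\cO\to\cU^*$. This reflexive sheaf depends only on $F$. Choose $f$ with $U=\ker f^t$. It identifies $B/\CC s_f$ with $U^\perp$. As $f$ has generic rank $2$, the sheaf $\mathcal R$ has rank $3$.

Let $\mathcal N$ be the kernel of $B\otimes\cO\to\cE$ on $F^\circ$. Since $\psi\varphi=0$ on $F$, the map $f$ sends $\mathcal N$ into $\mathcal R$. Where the section $s_f$ of $\cE$ does not vanish, $\mathcal N$ becomes a rank $3$ subbundle of $U^\perp\otimes\cO$, and so equals $\mathcal R$. By Grothendieck's theorems \cite[Exp.~XI, XII]{SGA}, $F$ is locally factorial and $\operatorname{Pic}F$ is generated by $\cO(1)$. As $\Hom(K,E)=0$, the section $s_f$ cannot vanish on a divisor. Both sheaves are reflexive, so $\mathcal N\simeq\mathcal R$. Thus $E'^*\simeq\mathcal R|_C$, and by symmetry $E^*\simeq\mathcal R|_C$.

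Next let $\cE_1,\cE_2$ be the sheaves attached to two stable bundles with the same $F$, smooth or not. The matrix factorization gives an exact sequence on $F$,
$$0\to\cE_1\to(\cU^*)^{\oplus3}\to\cO(1)^{\oplus6}\to\cU^*(1)^{\oplus3}\to\cO(2)^{\oplus6}\to\cE_1(2)\to0 .$$
The resolution $0\to\cU^{\oplus3}\to\cO^{\oplus6}\to\cE_2\to0$ on $G_2$ and \eqref{bott} show that $\Ext_F^\bullet(-,\cE_2)$ vanishes on the four middle terms. Hence
\begin{equation}\label{period}
\Ext^p_F(\cE_1,\cE_2)\simeq\Ext^{p+4}_F(\cE_1(2),\cE_2).
\end{equation}

Now let $F$ be smooth. Then these groups vanish for $p>0$. A map $\cE_1\to\cE_2$ is determined by its effect on global sections, and so by its restriction to $C$. For pairwise distinct stable bundles $E_i$ we therefore get $\chi(\cE_i,\cE_j)=\delta_{ij}$. So the Chern characters of the $\cE_i$ are linearly independent.

On the other hand, all the $\cE_i$ have the same class as sheaves on $G_2$. By Grothendieck--Riemann--Roch, it remains to check that the pushforward $H^\bullet(F,\mathbb Q)\to H^\bullet(G_2,\mathbb Q)$ has a one-dimensional kernel. For then the Chern characters lie on an affine line, and there are at most two. All smooth hyperplane sections are diffeomorphic. A general one is preserved by a maximal torus of $\mathbb G_2$ and contains its six fixed points on $G_2$. So $F$ has Euler number $6$. By the Lefschetz theorem it has no odd cohomology. The pushforward has rank $5$, as required.
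\end{proof}

\section{The embeddings}\label{embeddings}
We view $G(3,6)$ as the variety of $3$-dimensional quotients of a space $B$. Its automorphism group is generated by $\mathrm{PGL}(B)$ and duality. An embedding of $C$ gives a sequence \eqref{dual}, and duality exchanges $E$ with $E'$.

\begin{lemm}\label{linear}
If $C$ is embedded as a linear section of $G(3,6)$, then $E$ is a stable extremal bundle, $B=H^0(E)$, and $E\not\simeq E'$.
\end{lemm}
\begin{proof}
The curve $C$ lies on no subvariety $T\subset G(3,6)$ of codimension at most $7$ in its own span. Indeed, $T$ would meet $\langle C\rangle=\PP^9$ in dimension at least $2$.

A subspace of type $(1,0)$ would put $C$ on $T=G(3,5)\subset\PP^9$. One of type $(3,1)$ would put it on a cone $T\subset\PP^9$ over $\PP^2\times\PP^2$. So these types occur neither for $E$ nor for $E'$. It follows that $B$ embeds in $H^0(E)$ and is balanced. Hence $E$ is extremal.

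If $E$ is not stable, then up to duality there is a subspace $B_1$ of type $(2,1)$. It generates a subbundle $A\in W^1_6(C)$, and $\det(E/A)=L$. The map $\wedge^2(B/B_1)\to H^0(L)$ kills some $\sigma\ne0$. Consider the quotients of $B$ in which $B_1$ has rank one, and for which the induced quotient of $B/B_1$ lies on the hyperplane section $\sigma=0$ of $G(2,4)$. They form a $\CC^2$-bundle over the product of $\PP^1$ with this quadric threefold. The closure $T$ has dimension $6$ and contains $C$. The six linear forms in $\wedge^2B_1\wedge B+B_1\wedge\sigma$ vanish on it, so $T\subset\PP^{13}$. This is a contradiction, so $E$ is stable.

An isomorphism $E\to E'$ gives a nondegenerate form $j\colon B\to B^*$ for which the fibres of $E'^*$ are isotropic. The transpose of $j$ also induces a map $E\to E'$, so $j^t=\pm j$ by stability. Then $C$ lies on the Lagrangian Grassmannian, a sixfold in $\PP^{13}$, or on a component of the orthogonal Grassmannian, a Veronese threefold in $\PP^9$. Both are impossible.
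\end{proof}

\begin{lemm}\label{extend}
Let $Y$ be an integral linear section of $G_2$ through $C$, and let $E\in M_C$ be stable. Let $B\otimes\cO_Y\to\cG$ be a quotient bundle whose restriction to $C$ is $B\otimes\cO_C\to E$. Then $Y\subset F_E$. If $F_E$ is smooth, then $\cG=\cE|_Y$ as quotients of $B\otimes\cO_Y$.
\end{lemm}
\begin{proof}
The composite $P'\otimes\cU|_Y\to B\otimes\cO_Y\to\cG$ vanishes on $C$. If it is not zero, it vanishes along $C$ to some finite order $k\ge1$. The conormal bundle of $C$ in $Y$ is a sum of copies of $K^{-1}$. So the leading term gives a nonzero map $\cM^*\to E\otimes K^{-k}$, that is, a nonzero map $\cM\otimes K^{k-1}\to E$. This contradicts Lemma \ref{homs}(4). Hence $\cG$ is a quotient of $\cE|_Y$, and both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embedding}]
Since $Y$ is normal, we can fix a smooth curve section $C\subset Y$.

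Let $F$ be a smooth hyperplane section through $C$. By \cite[Thm.~1.1]{KR} it embeds as a linear section of $G(3,6)$, and so do its own linear sections. By Lemma \ref{linear} this gives two distinct stable bundles $E,E'$ on $C$. Lemma \ref{extend}, applied to $F$, shows that $F_E=F$. It also shows that the embedding and its dual are defined by the sheaves attached to $E$ and $E'$. Together with Proposition \ref{count} we obtain:
\begin{equation}\label{two}
\text{the stable bundles in $M_C$ with hyperplane section $F$ are exactly $E$ and $E'$.}
\end{equation}
The embedding of $C$ determines $F=F_E$. So the map in the theorem is injective.

Now take any embedding of $Y$ as a linear section, and let $E$ be the resulting bundle on $C$. By Lemma \ref{linear} and Proposition \ref{count}, $F_E$ is smooth. By Lemma \ref{extend}, $Y\subset F_E$ and the embedding is defined by $\cE|_Y$. By \eqref{two}, $\cE$ defines the Kapustka--Ranestad embedding of $F_E$, up to an automorphism of $G(3,6)$. So the map is surjective. The last claim of the theorem follows from Lemma \ref{Z}(3).
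\end{proof}

\section{The moduli space}\label{moduli}
Let $D_C$ be the double cover $z^2=\Delta|_\Pi$ of $\Pi_C$, inside the total space of $\cO(3)$.

\begin{lemm}\label{normal}
The sextic $\Delta|_\Pi$ is reduced and $D_C$ is normal. The singular points of $D_C$ are the points over $Z\cap\Pi_C$.
\end{lemm}
\begin{proof}
For $\xi\in\Pi_C\cap(\hat G_2\setminus Z)$, the node of $F_\xi$ is not on $C$. By Lemma \ref{Z}(2), $\Pi_C$ is transverse to $\hat G_2$ at $\xi$. So the singular locus of the sextic is $Z\cap\Pi_C$. A general pencil in $\Pi_C$ has a smooth threefold as base locus, so its members have isolated singularities. By Lemma \ref{Z}(1) the pencil misses $Z$. Hence $\dim Z\cap\Pi_C\le1$.
\end{proof}

\begin{lemm}\label{boundary}
For $\xi\in Z\cap\Pi_C$, at most one polystable bundle in $M_C$ has a summand $A\in W^1_6(C)$ with $\xi_A=\xi$.
\end{lemm}
\begin{proof}
By Lemmas \ref{BN} and \ref{ranktwo}, a given $A$ is a summand of at most one such bundle. Let $A_1\ne A$ satisfy $\xi_{A_1}=\xi_A$. It suffices to show that $A_2=L\otimes A_1^{-1}$ has two sections. For then $A\oplus A_1\oplus A_2$ is the bundle belonging both to $A$ and to $A_1$.

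Choose bases $s_i$ of $H^0(A)$ and $t_i$ of $H^0(A_1)$ such that $s_1\wedge s_2-t_1\wedge t_2\in\iota_V\omega$. This form is nonzero. By Lemma \ref{oct}, the four linear forms are independent and their common kernel is isotropic. So on $W=H^0(L)^*$ we can write the quadric as $q|_W=t_1l_2-t_2l_1$, with $l_i\in H^0(L)$.

Here $t_i|_W=d\,t_i$, where $0\neq d\in H^0(A_2)$ is the composite $A_1\to\cM\to L$. The quadric vanishes on $\phi_L(C)$, and $|A_1|$ has no base points. Hence $l_i=d'\,t_i$ for some $d'\in H^0(A_2)$. As $q|_W\ne0$, the sections $d$ and $d'$ are independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MC}]
\emph{The map to $D_C$.} Write $M_C$ as the good quotient of a reduced subscheme $R$ of a Quot scheme, where $R$ parametrizes the extremal rank $3$ bundles with determinant $K$. By Lemmas \ref{bound} and \ref{homs}, the spaces $B,P,P'$ form equivariant vector bundles on $R$, and $\Xi,\alpha$ are bundle maps. Let $R_0\subset R$ be the closure of the stable locus. Its image $M_0\subset M_C$ is projective.

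By Proposition \ref{factor} and continuity, $\Xi$ has the form $\xi\otimes m$ at each point of $R_0$. At polystable points, $\xi\ne0$ and $m$ is invertible, by Lemma \ref{nondeg} for the summands. The locus in $R_0$ where this fails is closed and invariant, and has no polystable point. So it is empty. Put
$$z=\det\alpha/\det m .$$
Replacing $(\xi,m)$ by $(t\xi,t^{-1}m)$ multiplies $z$ by $t^3$. So $(\xi,z)$ defines a morphism $\tau$ from $M_0$ to the total space of $\cO(3)$ over $\Pi_C$. Passing from $E$ to $E'$ changes the sign of $z$.

The map $M_0\to\Pi_C$ is proper, and it is dominant by \eqref{two}. So it is surjective. Its fibres are as follows.
\begin{itemize}
\item A polystable bundle that is not stable has a line bundle summand $A$. If it lies in $M_0$, then $\xi=\xi_A\in Z$ and $z=0$. No stable bundle lies over $Z$, by Proposition \ref{singular}. So by Lemma \ref{boundary} the fibre over a point of $Z$ is one point. The same lemma now shows that $M_0=M_C$.
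\item Over $\hat G_2\setminus Z$ the fibre is one stable bundle, with $z=0$, by Propositions \ref{singular} and \ref{count}.
\item Off $\hat G_2$ the fibre consists of two stable bundles $E,E'$, with opposite nonzero values of $z$, by \eqref{two} and Proposition \ref{singular}.
\end{itemize}
Thus $\tau$ is injective. The image of $(\xi,z^2)$ in the total space of $\cO(6)$ is projective and maps bijectively to $\Pi_C$. So it is the graph of a sextic form. This form has the same zeros as the reduced sextic $\Delta|_\Pi$, and is therefore a multiple of it. After rescaling $z$, we get a bijective morphism $\tau\colon M_C\to D_C$. Since $D_C$ is normal, $\tau$ is an isomorphism by Zariski's main theorem. By Lemma \ref{normal} the smooth points are the stable bundles.

\emph{The scheme structure.} Let $E$ be stable, and let $T$ be the tangent space at $E$ to the Brill--Noether scheme. It consists of first order deformations to which all sections lift. We must show that $\dim T\le3$.

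Consider the universal deformation over the ring $\CC\oplus T^*$, with $(T^*)^2=0$. The sequence \eqref{dual} deforms with it. In \eqref{RR} for the deformed sequence, the terms $14r$ and $12r$ are multiplied by the length $\ell$ of the ring. The other two terms are at most $3\ell$ each, so both equal $3\ell$. Hence all elements of $P'$ lift, and by symmetry so do those of $P$. We obtain deformations $\tilde\varphi$, $\tilde\psi$ and $\tilde\Xi=\sum\xi_i\otimes\tilde m_i$.

Take $\xi_1=\xi$. Then $\tilde m_i\in T^*\otimes\Hom(P',P^*)$ for $i>1$. The local computation in Proposition \ref{factor} still applies, and shows that the components of these $\tilde m_i$ carry $N$ into $E$. By \eqref{line},
$$\tilde\Xi=(\xi+\eta)\otimes\tilde m_1\quad\text{for a linear map }\eta\colon T\to\langle\xi_2,\xi_3,\xi_4\rangle .$$
Along a vector in $\ker\eta$, the cokernel of $\tilde\varphi$ deforms $\cE$ as a sheaf on $F=F_E$, and induces the given deformation of $E$. So $\dim\ker\eta\le\dim\Ext^1_F(\cE,\cE)$. If $F$ is smooth, this group is zero by \eqref{period}, and we are done.

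Otherwise $F$ has one node $x$. By \eqref{period} and the local-to-global spectral sequence, $\Ext^1_F(\cE,\cE)$ embeds in the local group $\Ext^5(\cE_x,\cE_x)$. By Kn\"orrer periodicity \cite{Kn}, the completed local ring of a four-dimensional node has one nonfree indecomposable maximal Cohen--Macaulay module. It has rank $2$, and its higher self-extension groups are one-dimensional. As $\cE$ has rank $3$, we get $\dim\ker\eta\le1$.

By Proposition \ref{singular} we can choose $b\in\ker\psi_x$ and $\beta\in(\operatorname{im}\varphi_x)^\perp$ with $\beta(b)=1$. Then
$$\eta(x)=\beta\,\tilde\varphi_x\,\tilde m_1^{-1}\,\tilde\psi_x(b)=0,$$
because both $\beta\tilde\varphi_x$ and $\tilde\psi_x(b)$ have coefficients in $T^*$. Since $x\notin C$, the image of $\eta$ has dimension at most $2$. Hence $\dim T\le3$.
\end{proof}

\begin{rem}
For general $\Pi$, the space $\PP(\Lambda)$ meets $G(2,V^*)$ in $\deg G(2,7)=42$ points, and $q|_W$ is nondegenerate at each of them. By Lemma \ref{ranktwo}, $M_C$ then has exactly $42$ singular points $A\oplus S$, where $S$ comes from the spinor bundle on the quadric through $\phi_L(C)$.
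\end{rem}

\section{Curves of genus ten in $G(3,6)$}\label{curves}
Now $C$ is any Brill--Noether general curve of genus $10$. The set $W^1_6(C)$ is not empty, and for each $A$ in it the bundle $L$ is very ample.

\begin{prop}\label{quadric}
If $M_C\ne\emptyset$, then $\phi_L(C)$ lies on a quadric for some $A\in W^1_6(C)$.
\end{prop}
\begin{proof}
By Lemma \ref{ranktwo} we may assume that $M_C$ contains a stable bundle $E$. Take any $A$. As $\Hom(A,E)=0$, the pencil trick gives $h^0(E\otimes A)\ge12$, while $\chi(E\otimes A)=9$. By Serre duality there is a nonzero map $E\to L$. We write it as
$$0\to N\to E\to L(-D)\to0,\qquad\det N=A(D),$$
with $D$ effective. Put $k=h^0(N)$. The image $I$ of $H^0(E)$ in $H^0(L(-D))$ has dimension $6-k$. So $k\ge1$, and $k\le3$ by Lemma \ref{stability}. We claim that
\begin{equation}\label{excess}
\deg D+h^0(N(-D))>\tbinom k2 .
\end{equation}

If $k=1$, then $D=0$ and the claim is clear. If $k=2$, then $\deg D\le1$, and only the case $D=p$ needs an argument. Here $p$ is a base point of $\det N$, so some nonzero section of $N$ vanishes at $p$.

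If $k=3$, then $\wedge^2H^0(N)$ embeds in $H^0(A(D))$, since $E$ contains no pencil. Both $A(D)$ and $L(-D)$ have at least three sections, so $\deg D=3$. Thus $A(D)$ is a complete base point free $g^2_9$, and $N$ is globally generated. The $2$-dimensional subspace $H^0(A)\subset H^0(A(D))=\wedge^2H^0(N)$ has the form $s\wedge H^0(N)$. Hence $s$ vanishes on $D$. This proves \eqref{excess}.

Now $H^1(E\otimes L)=\Hom(E,A)^*=0$, $H^1(L^2(-D))=0$ and $h^1(N\otimes L)=h^0(N(-D))$. So the left side of \eqref{excess} is the codimension of the image of $H^0(E\otimes L)$ in $H^0(L^2)$. This image contains $I\cdot H^0(L)$. The right side is $\dim S^2(H^0(L)/I)$. Hence the map $S^2H^0(L)\to H^0(L^2)$ is not surjective. Both spaces have dimension $15$, so it has a kernel.
\end{proof}

The next step follows the vector bundle method of Mukai \cite{Mu2}; compare \cite{BKM} for K3 surfaces.

\begin{lemm}\label{form}
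Suppose that $\phi_L(C)$ lies on a quadric. Then there is a morphism $\phi\colon C\to G_2$ such that $\cM=\phi^*\cU^*$ is a Mukai bundle and $H^0(\cM)=V^*$.
\end{lemm}
\begin{proof}
Choose a nonzero class in $\Ext^1(L,A)=H^0(L^2)^*$ that kills the image of $S^2H^0(L)$. As in \cite{Vo}, it defines a nonsplit extension \eqref{AML} that is exact on sections. So $\cM$ is globally generated, and $V^*:=H^0(\cM)$ has dimension $7$. A line subbundle other than $A$ embeds properly in $L$, so it has $h^0\le4$. It also has $h^0+h^1\ge7$ and $h^0h^1\le10$. If $h^0\ge2$, it is therefore a complete $g^1_6$, which has no base points. So $\cM$ is a Mukai bundle.

Let $N_\cM$ and $N_L$ be the kernels of the evaluation maps of $\cM$ and $L$. For three general points $p_i$, the bundle $L(-\sum p_i)$ is a base point free pencil. We have exact sequences
$$0\to N_L^*\to N_\cM^*\to A\to0,\qquad 0\to\textstyle\bigoplus\cO(p_i)\to N_L^*\to L(-\sum p_i)\to0 .$$
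Hence $h^0(N_\cM^*)\le7$, and $h^0(N_\cM\otimes K)=27+h^0(N_\cM^*)\le34$. The contraction map $\wedge^3V^*\to H^0(N_\cM\otimes K)$ has a source of dimension $35$, so it kills some $\omega\ne0$. This means that $\iota_V\omega$ lies in the kernel $\Lambda$ of $\wedge^2V^*\to H^0(K)$. It remains to show that $\omega$ is in the open $\mathrm{GL}(V)$-orbit, which is the orbit of the octonionic form.

By Lemma \ref{mukai}, $\PP(\Lambda)\cap G(2,V^*)$ maps injectively to $\operatorname{Pic}^6C$. So it contains no rational curve. The complement of the open orbit is the dual variety of $G(3,V)$; see \cite{AOP} for the list of orbits. So if $\omega$ is degenerate, there is a $3$-dimensional $J\subset V$ with $\omega(J,J,V)=0$. If $v\mapsto\iota_v\omega$ is injective on $J$, its image is a plane in $\PP(\wedge^2J^\perp)$. The intersection of this plane with the quadric $G(2,J^\perp)$ contains a rational curve, a contradiction. Otherwise $\omega$ involves only six variables, and is equivalent to one of
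$$e_{123},\qquad e_{123}+e_{145},\qquad e_{124}+e_{135}+e_{236},\qquad e_{123}+e_{456}.$$
In each case $\iota_V\omega$ contains $e_{12}$ and $e_{13}$, which span a line in $G(2,V^*)$. This is again a contradiction.
\end{proof}

Transversality comes from Theorem \ref{MC}, applied to an auxiliary curve.

\begin{prop}\label{transverse}
The morphism $\phi$ embeds $C$ as a linear section of $G_2$.
\end{prop}
\begin{proof}
Let $\Pi$ be the kernel of $\fg\to H^0(K)$, so $\dim\Pi\ge4$. We claim that $F=F_\xi$ is smooth along $\phi(C)$ for each nonzero $\xi\in\Pi$. Suppose that it is singular at $x=[U]=\phi(p)$.

Assume first that $\xi\in Z$, say $\xi$ is the class of $s_1\wedge s_2$. By Lemma \ref{mukai}, $\langle s_1,s_2\rangle=H^0(A)$ for some $A\in W^1_6(C)$, and $U$ is not contained in $W=H^0(A)^\perp$. By Lemma \ref{Z}(1), the quadric $q|_W$ through $\phi_L(C)$ is singular at $\phi_L(p)$. So $L(-p)$ maps $C$ to a quadric of rank $3$ or $4$ in $\PP^3$. Its rulings give two pencils on $C$, possibly equal, whose degrees add up to at most $11$. This contradicts the absence of a $g^1_5$.

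So $\xi\notin Z$, and $x$ is the only singular point of $F$. Choose a smooth curve section $C_0\subset F$. By Theorem \ref{MC} and its proof, $F=F_E$ for a stable bundle $E$ on $C_0$. Let $B,P,P',\varphi,\psi,\cE$ be the data attached to it. On $F\setminus\{x\}$ we have $\det\cE=\cO(1)$. So the Pl\"ucker coordinates of the quotient $B\otimes\cO\to\cE$ extend to linear forms on $F$. They all vanish at $x$. Otherwise the map to $G(3,6)$ would extend over $x$, and the torsion free quotient $\cE$ would be locally free there. This is impossible, as $\rk\varphi_x\le2$.

Let $\bar E$ be the image of $\phi^*\psi\colon B\otimes\cO_C\to P^*\otimes\cM$. It is the quotient of $\phi^*\cE$ by its torsion, and has rank $3$. Its determinant is the subsheaf of $K$ generated by the Pl\"ucker coordinates. So $\deg\bar E\le17$.

Since $\det\psi\ne0$ and $H^0(\cM)=V^*$, the space $B$ embeds in $H^0(\bar E)$. A rank one subsheaf of $\bar E$ embeds in $\cM$, so it has at most two sections. Suppose that a hyperplane $\ker\beta\subset B$ generates a subsheaf of rank $2$. The quotient by its saturation is a line bundle generated by one section, so $\beta\colon B\otimes\cO_C\to\cO_C$ factors through $\bar E$. Then $\beta\circ\varphi\in P'^*\otimes V^*$ vanishes on $C$, and hence is zero. This contradicts $\det\varphi\ne0$. So $B$ is balanced, and Lemma \ref{degree} gives $\deg\bar E\ge18$. This contradiction proves the claim.

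By the claim, the scheme $G_2\cap\PP(\Pi^\perp)$ is smooth of dimension $5-\dim\Pi$ along the curve $\phi(C)$. Hence $\dim\Pi=4$, and $\phi$ is the canonical embedding. Its image is a connected component of $G_2\cap\PP^9$. A section of an irreducible projective fivefold by four hyperplanes is connected, so $\phi(C)=G_2\cap\PP^9$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
The first statement is in Lemma \ref{BN}. A smooth curve section lies on a smooth hyperplane section, so (1) implies (2). The proof of Lemma \ref{linear} uses only that $C$ is Brill--Noether general, so (2) implies (3). Proposition \ref{quadric} shows that (3) implies (4). Lemma \ref{form} and Proposition \ref{transverse} show that (4) implies (1).

By Bertini's theorem (1) implies (5), and by Wahl's theorem \cite{Wa} (5) implies (6). Assume (6). Cukierman and Ulmer \cite{CU} proved that $C$ then lies in the closure of the locus of hyperplane sections of general polarized K3 surfaces of genus $10$; see also \cite[Thm.~1.7]{FP}. These curves are linear sections of $G_2$ \cite{Mu1}, so they satisfy (4). Among Brill--Noether general curves, (4) is a closed condition, because the relative $W^1_6$ is proper over the base. Hence $C$ satisfies (4).
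\end{proof}

\end{document}
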